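# Doppelgängers from Ribbons: Equal Richardson Classes in K-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct doppelgängers by gluing copies of a poset in a row and completing some of the junctions to diamonds. The generating function for plane partitions of bounded height depends on the chosen junctions only through a ribbon Schur function. For skew shapes, two such gluings give Richardson varieties with the same K-theory class if and only if the two ribbon Schur functions agree. Consequently, arbitrarily many connected skew shapes can share a K-class. We also give a necessary condition for two connected skew shapes to share a K-class.

## 1. Introduction

### 1.1. Doppelgängers

For a finite poset $P$, let $\mathsf{PP}^{[\ell]}(P)$ be the set of weakly order-preserving maps $T:P\to\{0,\dots,\ell\}$, and put
$$F_P=F_P(\ell,q):=\sum_{T\in \mathsf{PP}^{[\ell]}(P)}q^{\sum_{p}T(p)}.$$
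Following Z. Hamaker, R. Patrias, O. Pechenik and N. Williams [HPPW], call $P$ and $Q$ *doppelgängers* if $F_P(\ell,1)=F_Q(\ell,1)$ for every $\ell$. Their central example is R. Proctor's pair of a rectangle and a shifted trapezoid, and they ask for others.

**Definition 1.1.** A *frame* is a finite poset $E$ with two distinct maximal elements $u$ and $v$, each of which covers exactly one element. We call these elements $u^-$ and $v^-$.

For a word $w=w_1\cdots w_{n-1}\in\{0,1\}^{n-1}$, form the poset $E(w)$ from $n$ copies of $E$ as follows. For each $i<n$, identify $v_i$ with $u_{i+1}$. If $w_i=1$, also adjoin a new minimal element covered by $v_i^-$ and $u_{i+1}^-$.

The word $w$ also describes a ribbon with $n$ cells, whose $i$th step goes east if $w_i=0$ and north if $w_i=1$. Write $r_w$ for its Schur function.

**Theorem 1.2.** *Let $E$ be any frame. If $r_w=r_{w'}$, then $F_{E(w)}(\ell,q)=F_{E(w')}(\ell,q)$ for all $\ell$. In particular, $E(w)$ and $E(w')$ are doppelgängers.*

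The pairs with $r_w=r_{w'}$ were classified by L. Billera, H. Thomas and S. van Willigenburg (Theorem 3.1).

### 1.2. K-Theoretic Schubert Calculus

A skew shape $A=\lambda/\mu$ indexes a Richardson variety $X_A$ in any sufficiently large Grassmannian. The doppelgängers of [HPPW] come from equalities of K-classes, and Section 10 of that paper asks when two Richardson varieties have the same class.

Call a connected skew shape $E$ with at least two cells a *skew frame* if its bottom row is a single cell $u$ and its rightmost column is a single cell $v$. It is then a frame, and every $E(w)$ is a connected skew shape (Section 4).

**Theorem 1.3.** *Let $E$ be a skew frame, and fix a Grassmannian whose rectangle contains $E(w)$ and $E(w')$. Then*
$$[\mathcal O_{X_{E(w)}}]=[\mathcal O_{X_{E(w')}}]\quad\Longleftrightarrow\quad r_w=r_{w'}.$$

So the entire cohomological classification for ribbons reappears in K-theory, once for each skew frame.

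**Corollary 1.4.** *For each $k\ge1$ there are $2^k$ connected skew shapes, each with fewer than $4\cdot 3^k$ cells, that are pairwise nonisomorphic as posets and have the same K-class and the same $F(\ell,q)$.*

Our last result restricts all K-theoretic coincidences. Write a connected skew shape as $\lambda/\mu$ with $r$ rows and $c$ columns, so that $\lambda_1=c$ and $\mu_r=0$. Its rotation by $180^\circ$ has inner partition $\mu^*$, where $\mu^*_j:=c-\lambda_{r+1-j}$.

**Theorem 1.5.** *Connected skew shapes with the same K-class have the same union of diagrams $\mu\cup\mu^*$.*

### 1.3. An Example

For $E=(3,1)$ we have
$$E(10)=(7,5,3,1)/(4,1)\qquad\text{and}\qquad E(01)=(7,5,3,1)/(3,2).$$
These shapes are not related by rotation or transposition. Since $r_{10}=r_{01}$, their Richardson varieties have the same K-class. Each shape has $109$ plane partitions of height $1$.

### 1.4. Cohomology

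In cohomology, the question is when two skew Schur functions agree. V. Reiner, K. Shaw and S. van Willigenburg [RSvW] gave several constructions. P. McNamara and S. van Willigenburg [MvW] unified them in a composition $D\circ_WE$, which they conjectured to explain every equality.

For a skew frame, $E(w)$ is their composition with $D$ a ribbon and $W$ a single cell, in their case (d). The shapes themselves, and the cohomological form of the implication "$\Leftarrow$" in Theorem 1.3, are therefore theirs.

**Remark 1.6.** Compositions need not survive in K-theory. E. Alwaise et al. [ACC+] proved that two ribbons have the same K-class only if they are equal or rotations of each other. On the positive side, F. Abney-McPeek, S. An and J. Ng [AAN] lifted to K-theory J. Stembridge's equality between $\delta/\mu$ and its transpose, for $\delta$ a staircase. Their theorem contains the case of Theorem 1.3 in which $E=(2,1)$ and $w'$ is the reverse of $w$.

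**Remark 1.7.** We fall short of answering the question of [HPPW] in full. Theorem 1.3 classifies coincidences only within each family $\{E(w)\}$, and Theorem 1.5 is only a necessary condition.

## 2. Philosophy and Outline

Ribbon Schur functions are determined by the rows and one three-term relation. Any other family that satisfies such a relation is, after rescaling, their image under a ring homomorphism, and so inherits their coincidences. This use of homomorphisms comes from [BTvW] and [RSvW]. We show that the relation holds for plane partitions when the choice at a junction is whether to complete a diamond.

Section 3 collects background. Section 4 proves the relation, and Section 5 deduces Theorems 1.2 and 1.3 and Corollary 1.4. Section 6 proves Theorem 1.5, and Section 7 lists open problems.

## 3. Background

### 3.1. Ribbons

Let $\mathrm{Sym}=\mathbb Q[h_1,h_2,\dots]$ be the ring of symmetric functions, and let $|w|$ be the number of ones in $w$. For all words $x$ and $y$, possibly empty,
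$$r_{0^{n-1}}=h_n\qquad\text{and}\qquad r_{x1y}=r_xr_y-r_{x0y}.\tag{3.1}$$
The degree of $r_w$ is the length of $w$ plus one. By (3.1), the longest monomial in the $h_i$ occurring in $r_w$ has $|w|+1$ factors. Thus $r_w$ determines both the length of $w$ and $|w|$.

For $x=x_1\cdots x_m$, define the associative product $x\circ y:=y\,x_1\,y\,x_2\cdots x_m\,y$.

**Theorem 3.1** ([BTvW, Theorem 4.1]). *We have $r_w=r_{w'}$ if and only if $w=x^{(1)}\circ\cdots\circ x^{(k)}$ and $w'=y^{(1)}\circ\cdots\circ y^{(k)}$ for some $k$, where each $y^{(i)}$ is $x^{(i)}$ or its reverse.*

### 3.2. Dual Stable Grothendieck Polynomials

We draw shapes in English notation and order cells so that they increase to the right and downward. For an order-preserving map $T:A\to\mathbb Z_{>0}$, let $c_i(T)$ be the number of columns containing the entry $i$. T. Lam and P. Pylyavskyy [LP] showed that
$$g_A:=\sum_T\prod_i z_i^{c_i(T)}$$
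is a symmetric function. Its top-degree part is the skew Schur function $s_A$. Its lowest degree is the number of columns of $A$.

For $k\in\mathbb Z$, define $h_n^{(k)}$ by
$$\sum_n h_n^{(k)}\xi^n=(1-\xi)^{-k}\sum_{n\ge0}h_n\xi^n,$$
with $h_n^{(k)}=0$ for $n<0$. The following formula is due to A. Amanov and D. Yeliussizov and to J. S. Kim.

**Theorem 3.2** ([AY], [Kim]). *If $\mu\subseteq\lambda$ have at most $r$ parts, then*
$$g_{\lambda/\mu}=\det\Big(h^{(i-j)}_{\lambda_i-\mu_j-i+j}\Big)_{i,j=1}^r.$$

### 3.3. Richardson Varieties

Let $C^\lambda_{\mu,\nu}$ be the K-theoretic Littlewood–Richardson coefficients. The $g_\nu$ form the basis dual to the stable Grothendieck polynomials [LP]. Splitting the alphabet in the definition gives $g_\lambda(z,z')=\sum_\mu g_\mu(z)g_{\lambda/\mu}(z')$, and hence
$$g_{\lambda/\mu}=\sum_\nu C^\lambda_{\mu,\nu}\,g_\nu.$$
The symmetry of the structure coefficients, as in [HPPW, Section 7], gives
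$$[\mathcal O_{X_{\lambda/\mu}}]=\sum_\nu C^\lambda_{\mu,\nu}\,[\mathcal O_{X_{\nu/\emptyset}}].$$
Therefore
$$[\mathcal O_{X_A}]=[\mathcal O_{X_B}]\quad\Longleftrightarrow\quad g_A=g_B.\tag{3.2}$$

## 4. The Diamond Relation

### 4.1. Posets

Write $[n]:=1+q+\cdots+q^{n-1}$.

**Lemma 4.1.** *For any frame $E$ and words $x,y$,*
$$F_{E(x1y)}=[\ell+2]\,F_{E(x0y)}-q\,F_{E(x)}F_{E(y)}.$$

*Proof.* Let $v$ be the final marked element of $E(x)$, and $u$ the initial marked element of $E(y)$. Fix plane partitions of $E(x)\setminus\{v\}$ and $E(y)\setminus\{u\}$. Let $i$ and $j$ be their values at $v^-$ and $u^-$, and put $G(k):=q^k+\cdots+q^\ell$.

We sum over the remaining entries in each poset.

- In $E(x)\sqcup E(y)$, the elements $v$ and $u$ contribute $G(i)G(j)$.
- In $E(x0y)$, the identified element contributes $G(\max(i,j))$.
- In $E(x1y)$, the new minimal element contributes the further factor $[\min(i,j)+1]=[\ell+2]-qG(\min(i,j))$.

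Since $G(\max(i,j))\,G(\min(i,j))=G(i)G(j)$, the relation holds for each fixed pair of plane partitions. ∎

### 4.2. Skew Shapes

In a skew frame, $u^-$ lies directly above $u$, and $v^-$ lies directly left of $v$. Overlapping $v_i$ with $u_{i+1}$ for every $i$ therefore realizes $E(0^{n-1})$ as a connected skew shape.

The position northwest of each overlapped cell is a removable corner of the inner partition. It lies directly above $v_i^-$ and directly left of $u_{i+1}^-$. Adding this cell whenever $w_i=1$ realizes $E(w)$ as a connected skew shape.

**Lemma 4.2.** *For any skew frame $E$ and words $x,y$,*
$$g_{E(x1y)}=(1+h_1)\,g_{E(x0y)}-g_{E(x)}\,g_{E(y)}.$$

*Proof.* As before, fix fillings of $E(x)\setminus\{v\}$ and $E(y)\setminus\{u\}$, with entries $i$ at $v^-$ and $j$ at $u^-$. These two sets of cells occupy disjoint columns, so their weight is a common factor of all three terms. Put $\sigma_k:=\sum_{m\ge k}z_m$, so that $\sigma_1=h_1$.

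In $E(x)$, the cell $v$ is alone in its column and contributes $\sigma_i$. In $E(y)$, the cell $u$ either repeats the entry $j$ above it or exceeds it, and so contributes $1+\sigma_{j+1}$.

Let $\alpha$ be the contribution of the overlapped cell. Its entry is at least $\max(i,j)$, and it lies below $u^-$. Let $\beta$ be the contribution of the added cell. Its entry is at most $\min(i,j)$, and it lies above $v^-$. Then
$$(\alpha,\beta)=\begin{cases}(1+\sigma_{j+1},\;1+\sigma_1-\sigma_i)&\text{if } i\le j,\\ (\sigma_i,\;\sigma_1-\sigma_{j+1})&\text{if } i>j.\end{cases}$$
In both cases $\alpha\beta=(1+\sigma_1)\alpha-\sigma_i(1+\sigma_{j+1})$. Summing over the fixed fillings proves the lemma. ∎

## 5. Applications: Doppelgängers

**Proposition 5.1.** *Let $\gamma,\kappa$ be nonzero elements of a field of characteristic zero. Suppose that elements $f_w$ of this field satisfy*
$$f_{x1y}=\gamma f_{x0y}-\kappa f_xf_y$$
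*for all words $x,y$. Let $\varphi$ be the homomorphism from $\mathrm{Sym}$ with $\varphi(h_n)=\kappa f_{0^{n-1}}/\gamma$. Then*
$$\kappa f_w=(-1)^{|w|}\gamma^{|w|+1}\varphi(r_w).$$

*Proof.* Put $\tilde f_w:=(-1)^{|w|}\kappa f_w/\gamma^{|w|+1}$. The hypothesis becomes $\tilde f_{x1y}=\tilde f_x\tilde f_y-\tilde f_{x0y}$, and $\tilde f_{0^{n-1}}=\varphi(h_n)$. By (3.1) and induction on $|w|$, we get $\tilde f_w=\varphi(r_w)$. ∎

*Proof of Theorem 1.2.* By Lemma 4.1, Proposition 5.1 applies to $f_w=F_{E(w)}$ with $\gamma=[\ell+2]$ and $\kappa=q$. Since $r_w$ determines $|w|$, it determines $F_{E(w)}$. ∎

*Proof of Theorem 1.3.* By (3.2), it suffices to compare $g_{E(w)}$ and $g_{E(w')}$. Write $E_n:=E(0^{n-1})$. Lemma 4.2 and Proposition 5.1 give
$$g_{E(w)}=(-1)^{|w|}(1+h_1)^{|w|+1}\varphi(r_w),\qquad\text{where }\ \varphi(h_n)=\frac{g_{E_n}}{1+h_1}.\tag{5.1}$$
Thus $r_w=r_{w'}$ implies $g_{E(w)}=g_{E(w')}$.

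Conversely, suppose that $g_{E(w)}=g_{E(w')}$. Comparing lowest degrees, the two shapes have equally many columns. As $E$ has at least two columns, $w$ and $w'$ have the same length. Comparing top degrees then gives $|w|=|w'|$. By (5.1), $\varphi(r_w)=\varphi(r_{w'})$, so it remains to prove that $\varphi$ is injective.

Let $N_n$ be the number of diagonals of $E_n$, so that $3\le N_1<N_2<\cdots$. The largest index in the Jacobi–Trudi matrix of $E_n$ is $N_n$, and it occurs only in the upper right entry. The cofactor of that entry is, up to sign, the Schur function of $E_n$ with its outer rim removed, which is nonzero.

Hence $h_{N_n}$ is the last variable occurring in $s_{E_n}$, and $h_1,s_{E_1},s_{E_2},\dots$ are algebraically independent. These are the top-degree parts of $1+h_1,g_{E_1},g_{E_2},\dots$, which are therefore algebraically independent too. It follows that $\varphi$ is injective. ∎

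*Proof of Corollary 1.4.* Take $E=(3,1)$ and the words $x^{(1)}\circ\cdots\circ x^{(k)}$ with each $x^{(i)}\in\{01,10\}$. These $2^k$ words are distinct, because the letter in position $3^{k-i}$ is the first letter of $x^{(i)}$. By Theorem 3.1 they share a ribbon Schur function, so Theorems 1.2 and 1.3 apply. Each shape has $3^{k+1}+1+(3^k-1)/2<4\cdot3^k$ cells.

The Hasse diagram of $E(w)$ is a string of edges and diamonds joining its only two leaves, the initial $u$ and the final $v$. The element below the first leaf has two upper covers, while the element below the second has one. The poset therefore determines the direction of the string, and reading along it recovers $w$. ∎

## 6. An Invariant of the K-Class

The idea is to expand the determinant of Theorem 3.2 around $h_1=h_2=\cdots=0$. At this point the matrix has corank one for every connected shape.

*Proof of Theorem 1.5.* Let $A=\lambda/\mu$ be connected, with $r$ rows and $c$ columns. Put $N:=c+r-1$, and let $M$ be the matrix of Theorem 3.2.

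We first read off constant terms. If $j\ge i$, then $\lambda_i-\mu_j\ge1$, so $M_{ij}$ is a linear form in $h_1,h_2,\dots$. Under the linear identification $h_n\leftrightarrow s^n$,
$$M_{ij}\ \longleftrightarrow\ s^{\lambda_i-\mu_j}(s-1)^{j-i}\qquad(j\ge i).\tag{6.1}$$
Connectedness gives $\lambda_{j+1}>\mu_j$, so $M_{j+1,j}$ has constant term $1$.

Let $C$ be the submatrix of $M$ on rows $2,\dots,r$ and columns $1,\dots,r-1$. Its constant part is lower unitriangular, so $C$ is invertible over $\mathbb Q[[h_1,\dots,h_N]]$. Let $n_{ji}$ be the constant term of $(C^{-1})_{ji}$. Then
$$n_{j,j+1}=1\qquad\text{and}\qquad n_{ji}=0\ \text{ for } i>j+1.$$
Taking a Schur complement gives
$$g_A=(-1)^{r-1}\det(C)\,\Psi,\qquad \Psi:=M_{1r}-\sum_{j=1}^{r-1}\sum_{i=2}^{r}M_{1j}(C^{-1})_{ji}M_{ir}.$$

The variable $h_N$ occurs only in $M_{1r}$, with coefficient $1$, and no later variable occurs in $M$. Hence $g_A$ determines $N$ and
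$$\Psi=g_A\Big/\frac{\partial g_A}{\partial h_N}.$$
It also determines $c$, which is its lowest degree, and therefore $r$.

The quadratic part of $-\Psi$ is $\sum n_{ji}M_{1j}M_{ir}$. Identify $h_mh_n$ with $s^mt^n+s^nt^m$. By (6.1), $g_A$ determines the polynomial $K(s,t)+K(t,s)$, where
$$K(s,t):=\sum_{i\le j+1}n_{ji}\;s^{c-\mu_j}(s-1)^{j-1}\,t^{\lambda_i}(t-1)^{r-i}.$$
Substitute $t=1+y$, and order the exponent vectors of monomials in $(s,y)$ componentwise. For $1\le j<r$, put
$$p_j:=(c-\mu_j,\ r-1-j)\qquad\text{and}\qquad p_j^*:=(c-\mu_j^*,\ r-1-j).$$

The $(j,i)$ summand of $K(s,t)$ has a unique least exponent, namely $(c-\mu_j,r-i)$. This exponent is at least $p_j$, with equality exactly when $i=j+1$. In that case the coefficient is $(-1)^{j-1}$.

For $K(t,s)$, put $k=r+1-i$. The $(j,i)$ summand has least exponent $(c-\mu_k^*,j-1)$. This exponent is at least $p_k^*$, with equality exactly when $i=j+1$. In that case the coefficient is $(-1)^{k-1}$.

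Now let $p$ be a minimal element of $\{p_j\}\cup\{p_j^*\}$, with second coordinate $r-1-j$. By minimality, the only contributions to the monomial with exponent $p$ are the equality cases above. There are one or two of them, and each equals $(-1)^{j-1}$, so they do not cancel.

The support of $K(s,t)+K(t,s)$ therefore generates the same order filter of $\mathbb Z_{\ge0}^2$ as $\{p_j\}\cup\{p_j^*\}$. Since $\mu$ and $\mu^*$ are partitions, the least first coordinate of a point of this filter with second coordinate $r-1-j$ is $c-\max(\mu_j,\mu_j^*)$. So $g_A$ determines $\mu\cup\mu^*$, and we conclude by (3.2). ∎

**Example 6.1.** Theorem 1.5 fails in cohomology. The ribbons with words $01\circ01=01001101$ and $10\circ01=01101001$ have the same Schur function. Their unions $\mu\cup\mu^*$ are $(4,3,3,1)$ and $(4,3,2,1)$. By contrast, both shapes of Section 1.3 have $\mu\cup\mu^*=(6,4,2)$.

## 7. Future Work

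In Theorem 1.3, and in the staircase equalities of [AAN], the two shapes have a common periodic boundary path.

**Problem 7.1.** Suppose that connected skew shapes $A$ and $B$ have the same K-class, and that $B$ is neither $A$ nor its rotation. After possibly rotating $B$, must they share a periodic boundary path?

Our proof of Theorem 1.2 uses inclusion–exclusion.

**Problem 7.2.** For an arbitrary frame $E$ and words with $r_w=r_{w'}$, find a direct weight-preserving bijection $\mathsf{PP}^{[\ell]}(E(w))\simeq\mathsf{PP}^{[\ell]}(E(w'))$.
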